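\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, fullpage, parskip}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\CM{{\mathcal M}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\one{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\newcommand\Der{\operatorname{Der}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Inductively free multiplicities]{On inductively free multiplicities on restrictions of reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amend, Hoge and R\"ohrle determined the inductively free restrictions $\CA^X$ of complex reflection arrangements. Coxeter numbers of parabolic subgroups define a multiplicity $h_X$ on $\CA^X$. We extend their classification from $k=0$ to the multiarrangements $(\CA^X,kh_X+1)$ for all $k\ge0$, for every irreducible group apart from eleven exceptional ones. We also determine the inductively free invariant multiplicities for all monomial groups. Coxeter arrangements of types $B_\ell$, $D_\ell$, $F_4$ and $H_3$ turn out to be inductively free for every constant multiplicity, as Conrad and R\"ohrle expected.
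\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite complex reflection group on $V$, let $\CA=\CA(W)$ be its arrangement, and let $X$ belong to the intersection lattice $L(\CA)$. Write $\CA^\lambda_\ell(r)$ for the arrangement defined by $x_1\cdots x_\lambda\prod_{i<j\le\ell}(x_i^r-x_j^r)$. Our starting point is the following classification \cite[Thm.~1.2]{AHR}.

\begin{theorem}\label{thm:old}
For irreducible $W$, the restriction $\CA^X$ is inductively free precisely in these cases:
\begin{itemize}
\item[(i)] $\CA$ is inductively free;
\item[(ii)] $W=G(r,r,n)$ and $\CA^X\cong\CA^\lambda_\ell(r)$ with $\lambda\ge\ell-2$;
\item[(iii)] $W$ is $G_{24},G_{27},G_{29},G_{31},G_{33}$ or $G_{34}$, $X\ne V$ and $\dim X\le3$.
\end{itemize}
\end{theorem}

Inductive freeness was extended to multiarrangements in \cite{ATW}. Hoge, R\"ohrle and Wiesner \cite{HRW}, building on \cite{HRZ}, decided it for the Ziegler restrictions of the $\CA^X$ and for multiplicities concentrated at one hyperplane. Conrad and R\"ohrle \cite{CR} proved it for braid arrangements with constant multiplicity, and suggested that the same holds for every Coxeter group.

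To state our results, let $\omega(H)$ be the order of the pointwise stabilizer of $H\in\CA$. The \emph{Coxeter number} of an irreducible group is $h=\sum_H\omega(H)/\dim V$. For $Y\in\CA^X$, exactly one irreducible factor of the parabolic subgroup $W_Y$ is not contained in $W_X$. Let $h_X(Y)$ be its Coxeter number. Thus $h_V=\omega$, which is the constant $2$ for real $W$.

\begin{theorem}\label{thm:main}
Let $W$ be irreducible, $X\in L(\CA)$ and $k\ge0$.
\begin{itemize}
\item[(i)] If $W$ is well-generated, then $(\CA^X,kh_X+1)$ is free, and its exponents are those of $\CA^X$ increased by $kh$.
\item[(ii)] Suppose that $W$ is none of $G_{25},G_{26},G_{29},G_{30},\ldots,G_{37}$. Then $(\CA^X,kh_X+1)$ is inductively free if and only if $(W,X)$ occurs in Theorem \ref{thm:old}.
\end{itemize}
\end{theorem}

For the monomial groups we prove more.

\begin{theorem}\label{thm:family}
Let $r\ge2$ and $a,m\in\BBZ_{\ge0}^\ell$. Suppose that there is an integer $s$ with $rs+1\le m_i-ra_i\le rs+r+1$ for all $i$. Then the multiarrangement defined by
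\begin{equation}\label{eq:family}
\prod_i x_i^{m_i}\prod_{i<j}(x_i^r-x_j^r)^{a_i+a_j+1}
\end{equation}
is inductively free if and only if $r=2$ or at most two of the $m_i$ vanish.
\end{theorem}

The family \eqref{eq:family} contains the $\CA^\lambda_\ell(r)$, with $a=0$, and their Ziegler restrictions, with $\sum a_i\le1$. So Theorem \ref{thm:family} contains the monomial cases of the classifications in \cite{AHR} and \cite{HRW}.

\begin{theorem}\label{thm:inv}
Let $W=G(r,p,\ell)$ with $r\ge2$ and $\ell\ge3$. If $p=r\ge3$, then no positive $W$-invariant multiplicity on $\CA(W)$ is inductively free. In all other cases every such multiplicity is inductively free.
\end{theorem}

\begin{theorem}\label{thm:cox}
Let $W$ be a finite Coxeter group without a factor of type $H_4$, $E_6$, $E_7$ or $E_8$. Then every constant multiplicity on $\CA(W)$ is inductively free.
\end{theorem}

We do not know whether Theorem \ref{thm:main}(ii) holds for the eleven excluded groups when $k\ge1$, or whether Theorem \ref{thm:cox} holds for the four excluded types; see Remark \ref{rem:open}.

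Our contribution concerns inductive freeness, and many of the underlying freeness statements are known. For $X=V$, Theorem \ref{thm:main}(i) is due to Terao \cite{T} for real groups and to Hoge, Mano, R\"ohrle and Stump \cite{HMRS} in general. The idea of putting Coxeter numbers on restrictions is due to Douvropoulos, and such free multiplicities are constructed for Weyl groups in \cite{BD}. The integrals of Section \ref{sec:mono} are those of Feigin, Wang and Yoshinaga \cite{FWY}, who treat $r=1$ and the case of constant $a$. The freeness of the multiplicities in Theorem \ref{thm:inv} is in \cite{HMRS}. A family of multiarrangements attached to the monomial groups and closed under Euler restriction is also used in \cite[\S6]{Do}, in the study of twisted de Rham complexes.

Section \ref{sec:rec} fixes notation. In Section \ref{sec:univ} we restrict universal vector fields to flats. Section \ref{sec:mono} treats the monomial multiarrangements, and Section \ref{sec:proofs} completes the proofs. We refer to \cite{OT} for background, and for the exponents and parabolic subgroups of the exceptional groups.

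\section{Recollections}\label{sec:rec}

\subsection{Multiarrangements}
Let $\CA$ be a central arrangement in $V=\BBC^\ell$, let $S=\BBC[x_1,\ldots,x_\ell]$, and write $H=\ker\alpha_H$ for $H\in\CA$. A \emph{multiplicity} is a map $\mu:\CA\to\BBZ_{\ge0}$; hyperplanes of multiplicity zero are disregarded. Put $|\mu|=\sum\mu(H)$, $Q(\mu)=\prod\alpha_H^{\mu(H)}$ and
\[
D(\mu)=\{\theta\in\Der(S)\mid\theta(\alpha_H)\in\alpha_H^{\mu(H)}S\text{ for all }H\in\CA\}.
\]
We identify a subarrangement with its indicator function and an integer with a constant function. The indicator of $\{H\}$ is $\delta_H$. Degrees are polynomial degrees.

The multiplicity $\mu$ is \emph{free} if $D(\mu)$ is a free module. By Saito's criterion \cite{Z}, $\ell$ independent homogeneous elements of $D(\mu)$ form a basis if and only if their degrees add up to $|\mu|$. Their determinant is then a scalar multiple of $Q(\mu)$, so $D(\mu)$ determines $\mu$.

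\subsection{Inductively free multiplicities}
A \emph{step} is a pair of free multiplicities $\mu\to\mu+\delta_H$, and a \emph{chain} is a sequence of consecutive steps. The \emph{restriction} of a step is the Euler multiplicity $\rho$ of $\mu+\delta_H$ on $\CA^H$. Its value at $Y$ is the common exponent of the rank two localizations of $\mu$ and $\mu+\delta_H$ at $Y$.

By \cite[Thms.~0.4, 0.6]{ATW}, there is a homogeneous basis $\theta_1,\ldots,\theta_\ell$ of $D(\mu)$ such that $\theta_1,\ldots,\theta_{\ell-1},\alpha_H\theta_\ell$ is a basis of $D(\mu+\delta_H)$ and $\theta_1|_H,\ldots,\theta_{\ell-1}|_H$ is a basis of $D(\rho)$. In particular,
\begin{equation}\label{eq:res}
D(\rho)=D(\mu+\delta_H)|_H.
\end{equation}
So the definition in \cite[Def.~0.9]{ATW} reads as follows: $\mu$ is \emph{inductively free} if there is a chain from $0$ to $\mu$ whose restrictions are all inductively free. In rank at most $2$ every multiplicity is inductively free, so in rank $3$ any chain will do. Inductive freeness passes to localizations and to products \cite[Thms.~1.3, 1.4]{HRS}.

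The next lemma is used in \cite{HRZ} with $\theta_\ell$ the Euler derivation.

\begin{lemma}\label{lem:interval}
Let $\mu\le\nu$, and let $\theta_1,\ldots,\theta_\ell$ be a homogeneous basis of $D(\mu)$ with $\theta_1,\ldots,\theta_{\ell-1}\in D(\nu)$. Then every multiplicity between $\mu$ and $\nu$ is free. The restriction of any step in direction $H$ within this interval has the basis $\theta_1|_H,\ldots,\theta_{\ell-1}|_H$.
\end{lemma}

\begin{proof}
For $\mu\le\mu'\le\nu$, Saito's criterion gives the basis $\theta_1,\ldots,\theta_{\ell-1},Q(\mu'-\mu)\theta_\ell$ of $D(\mu')$. Now apply \eqref{eq:res}.
\end{proof}

\subsection{Reflection arrangements}
All restrictions of reflection arrangements are free \cite{HRfree}. The exponents of $\CA^\lambda_n(r)$ are
\begin{equation}\label{eq:exp}
1,\ r+1,\ \ldots,\ (n-2)r+1,\ (n-1)r-n+\lambda+1.
\end{equation}
It is inductively free if and only if $r=2$ or $\lambda\ge n-2$, by \cite[Thm.~3.6]{AHR}.

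\section{Universal vector fields}\label{sec:univ}

Let $u$ be a multiplicity and let $\zeta\in D(u+1)$ be homogeneous of degree $N+1$. Define $\Phi(\theta)=\nabla_\theta\zeta$ by $\Phi(\theta)(\alpha)=\theta(\zeta(\alpha))$ for $\alpha\in V^*$. One calls $\zeta$ \emph{$u$-universal} if $\Phi:\Der(S)\to D(u)$ is an isomorphism. This notion goes back to Yoshinaga \cite{Y}. Part (i) of the next lemma is known, see \cite{ARSY,AMRW}.

\begin{lemma}\label{lem:plus}
Let $\zeta$ be $u$-universal and $\CB\subseteq\CA$.
\begin{itemize}
\item[(i)] $\Phi(D(\CB))=D(u+\CB)$. So $u+\CB$ is free if and only if $\CB$ is, and the exponents differ by $N$.
\item[(ii)] Let $u^H$ be the restriction of $u\to u+\delta_H$. Then $\zeta|_H$ is $u^H$-universal.
\item[(iii)] If $H\in\CB$, and $\CB$ and $\CB'=\CB\setminus\{H\}$ are free, then $u+\CB'\to u+\CB$ has restriction $u^H+\CB^H$.
\end{itemize}
\end{lemma}

\begin{proof}
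(i). Write $\zeta(\alpha_H)=\alpha_H^{u(H)+1}g$. Then $\alpha_H\nmid g$, as otherwise $\Phi$ would take values in $D(u+\delta_H)$. By the Leibniz rule, $\alpha_H^{u(H)+1}$ divides $\Phi(\theta)(\alpha_H)$ if and only if $\alpha_H$ divides $\theta(\alpha_H)$.

(ii). Let $\Phi^H$ be the map defined by $\zeta|_H$. For $\theta$ tangent to $H$ we have $\Phi(\theta)|_H=\Phi^H(\theta|_H)$. By (i) and \eqref{eq:res}, $\Phi^H$ maps onto $D(u^H)$, so it is an isomorphism. Let $Y=\ker\beta\in\CA^H$. The polynomial $\zeta|_H(\beta)$ is divisible by $\beta$, because $\zeta\in D(\CA)$, and its partial derivatives are divisible by $\beta^{u^H(Y)}$. Hence $\zeta|_H\in D(u^H+1)$.

(iii). We have $D(u+\CB)|_H=\Phi^H(D(\CB)|_H)=\Phi^H(D(\CB^H))=D(u^H+\CB^H)$.
\end{proof}

Call $v\in V\setminus H$ a \emph{normal} of $H$ for $\zeta$ if $\nabla_v\zeta$ vanishes on $H$. If $\CA$ is the complexification of an arrangement in a Euclidean space, call $\zeta$ \emph{orthogonal} if for each $H$ with $u(H)\ge1$ the Euclidean normal of $H$ is a normal for $\zeta$. The next lemma adapts the shift isomorphism for Coxeter arrangements of \cite{AY}.

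\begin{lemma}\label{lem:minus}
Let $\zeta$ be $u$-universal. Suppose that each $H\in\CB$ has $u(H)\ge1$ and a normal $v_H$. Let $F(\CB)$ be the module of polynomial $1$-forms $\eta$ with $\eta(v_H)\in\alpha_HS$ for all $H\in\CB$.
\begin{itemize}
\item[(i)] $u-\CB$ is free with exponents $N-f_1,\ldots,N-f_\ell$ if and only if $F(\CB)$ has a basis of degrees $f_1,\ldots,f_\ell$.
\item[(ii)] If an isomorphism $g:V\to V^*$ satisfies $g(v_H)\in\BBC\alpha_H$ for all $H\in\CB$, then $F(\CB)\cong D(\CB)$ as graded modules.
\item[(iii)] Let $H\in\CB$, let $\CB$ and $\CB'=\CB\setminus\{H\}$ be free, and let $\zeta$ and $\zeta|_H$ be orthogonal. Then $u-\CB\to u-\CB'$ is a step with restriction $u^H-\CB^H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega(\CB)=F(\CB)^*$, viewed as a module of rational vector fields. At the generic point of $H\in\CB$ it has a basis consisting of $v_H/\alpha_H$ and a basis of $H$. The images under $\Phi$ are regular there, satisfy the condition for $u-\delta_H$, and have determinant $Q(u)/\alpha_H$ up to a scalar. So $\Phi(\Omega(\CB))$ and $D(u-\CB)$ agree along $H$. At all other primes of height one they agree by universality. Both modules are reflexive, hence they are equal. This proves (i).

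For (ii), send $\theta$ to the form $v\mapsto\theta(g(v))$.

In (iii), the pair is a step by (i) and (ii). Let $\rho$ be its restriction. The inner product identifies $\Omega(\CB')$ with $D(\CB')^*$. For $\tau\in\Omega(\CB')$, let $\tau^H$ be the orthogonal projection of $\tau|_H$ to $H$. It pairs polynomially with $D(\CB)|_H=D(\CB^H)$, so $\tau^H\in\Omega(\CB^H)$. Since $v_H$ is a normal, $\Phi(\tau)|_H=\Phi^H(\tau^H)$. We have $u^H\ge1$ on $\CB^H$, because an essential multiarrangement of rank two has positive exponents. Thus $D(\rho)\subseteq D(u^H-\CB^H)$. Both modules are free with exponents $N-f$, for $f\in\exp\CB^H$, so they coincide.
\end{proof}

\begin{proposition}\label{prop:wellgen}
Let $W$ be irreducible and well-generated, and let $k\ge0$. There is a $W$-invariant vector field $\zeta$ of degree $kh+1$ such that $\zeta|_X$ is $kh_X$-universal for every $X\in L(\CA(W))$. If $W$ is real, then each $\zeta|_X$ is orthogonal.
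\end{proposition}

\begin{proof}
An invariant $k\omega$-universal field $\zeta$ of degree $kh+1$ is constructed in \cite[\S3]{HMRS}; see also \cite{ARSY}. By Lemma \ref{lem:plus}(ii), $\zeta|_X$ is universal for a multiplicity $u^X$ obtained from $k\omega$ by iterated Euler restriction.

Euler multiplicities are computed in localizations, and factor by factor in products. Parabolic subgroups of $W$ are again well-generated \cite[Lem.~2.7]{Be}. To find $u^X(Y)$, we may therefore replace $W$ by the factor of $W_Y$ not contained in $W_X$, and assume $\dim X=1$. A universal field of degree $kh+1$ on a line belongs to the multiplicity $kh$. Hence $u^X=kh_X$.

Let $W$ be real, $k\ge1$ and $y\in Y\in\CA^X$. The linear map $v\mapsto(\nabla_v\zeta)(y)$ commutes with $W_Y$, so it preserves $Y^\perp$. It preserves $X$, as $\zeta$ is tangent to $X$. It maps $X$ into $Y$, as $u^X(Y)\ge1$. So it kills $X\cap Y^\perp$.
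\end{proof}

\begin{corollary}\label{cor:odd}
Let $W$ be $G_{24}$, $G_{27}$, or $G(r,r,3)$ with $r\ge3$. No odd constant multiplicity on $\CA(W)$ is inductively free.
\end{corollary}

\begin{proof}
The exponents of $\CA$ are $\{1,9,11\}$, $\{1,19,25\}$ and $\{1,r+1,2r-2\}$, respectively. Those of each $\CA^H$ are $\{1,7\}$, $\{1,15\}$ and $\{1,r\}$. So no $\CA\setminus\{H\}$ is free. Here $\omega=2$, so by Lemma \ref{lem:plus}(i) no $2k+1-\delta_H$ is free.
\end{proof}

\section{The monomial multiarrangements}\label{sec:mono}

Fix $r\ge2$, and let $\CM_\ell=\CA(G(r,1,\ell))$. It consists of the coordinate hyperplanes and the \emph{pair hyperplanes} $x_i=\xi x_j$, where $\xi^r=1$. Put $y_i=x_i^r$ and $[\ell]=\{1,\ldots,\ell\}$. Let $\eps_i$ be the unit vectors of $\BBZ^\ell$, let $\one_P=\sum_{i\in P}\eps_i$ and $\one=\one_{[\ell]}$, and write $|a|=\sum a_i$.

\subsection{Integral bases}
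For $a\in\BBZ_{\ge0}^\ell$ and $s\in\BBZ$, define
\[
I(a,s)=\sum_{i=1}^\ell\Big(\int^{x_i}t^{rs}\prod_{j=1}^\ell(t^r-y_j)^{a_j}\,dt\Big)\partial_i,
\]
where $\int^x t^{rq}dt=x^{rq+1}/(rq+1)$. This rational vector field has degree $r(|a|+s)+1$, and
\begin{equation}\label{eq:rec}
I(a+\eps_i,s)=I(a,s+1)-y_iI(a,s).
\end{equation}
On $x_i=\xi x_j$ we use the coordinates other than $x_i$. There $I(a,s)$ restricts to $I(a',s)$, where $a'$ arises from $a$ by deleting $a_i$ and adding it to $a_j$. If $a_i+s\ge0$, then on $x_i=0$ it restricts to $I(\hat a,s+a_i)$, where $\hat a$ arises by deleting $a_i$.

\begin{lemma}\label{lem:I}
\begin{itemize}
\item[(i)] $I(a,s)(x_i)$ is $x_i^{r(a_i+s)+1}$ times a polynomial prime to $x_i$.
\item[(ii)] $I(a,s)(x_i-\xi x_j)$ vanishes to order at least $a_i+a_j+1$ along $x_i=\xi x_j$.
\item[(iii)] $I(a,s),\ldots,I(a,s+\ell-1)$ are linearly independent.
\end{itemize}
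\end{lemma}

\begin{proof}
For (i), expand the factors with $j\ne i$ in powers of $t^r$, and use
\begin{equation}\label{eq:beta}
\beta(q,n):=\int^1t^{rq}(t^r-1)^ndt=\frac{(-r)^n\,n!}{\prod_{j=0}^n(r(q+j)+1)}\ne0.
\end{equation}
The function in (ii) is the integral from $\xi x_j$ to $x_i$, and the integrand is divisible by $(t-x_i)^{a_i}(t-\xi x_j)^{a_j}$.

For (iii), consider the term of lowest order in $x_\ell$ of the determinant. By (i), it is the lowest term of $I(a,s)(x_\ell)$ times the determinant of the fields $I(\hat a,s+a_\ell+j)$, $1\le j<\ell$, up to sign. Now use induction on $\ell$.
\end{proof}

Relative to fixed $(a,s)$, attach to $I(a+b,s+j)$ the polynomial $z^j\prod_i(z-y_i)^{b_i}$. By (iii), such fields are independent as soon as their polynomials are independent and have degree less than $\ell$ in $z$. All independence claims below follow in this way.

Let $\mu(a,m)$ be the multiplicity \eqref{eq:family} on $\CM_\ell$. Call it \emph{admissible} if, for some $s$,
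\[
\sigma_i:=m_i-r(a_i+s)-1\in[0,r]\quad\text{for all }i.
\]
This is the hypothesis of Theorem \ref{thm:family}. Since $m_i\ge0$, it implies $a_i+s\ge-1$. A \emph{zero} is an index $i$ with $m_i=0$; such an index has $a_i=-s-1$ and $\sigma_i=r-1$. By Lemma \ref{lem:I} and Saito's criterion, $D(\mu(a,m))$ has the basis
\begin{equation}\label{eq:basis}
x^\sigma I(a,s),\ I(a,s+1),\ \ldots,\ I(a,s+\ell-1),\qquad\text{where }x^\sigma=\textstyle\prod x_i^{\sigma_i}.
\end{equation}

Now let $a_i\ge1$ and $a_i+s\ge0$ for all $i$. Let $u(a,s)$ take the value $a_i+a_j$ on $x_i=\xi x_j$ and the value $r(a_i+s)$ on $x_i=0$. Then
\begin{equation}\label{eq:partial}
\nabla_{\partial_i}I(a,s)=-ra_ix_i^{r-1}I(a-\eps_i,s).
\end{equation}
These $\ell$ fields are independent, so $I(a,s)$ is $u(a,s)$-universal by Saito's criterion. It follows that $u(a,s)^H$ is $u(a',s)$ or $u(\hat a,s+a_i)$.

By \eqref{eq:partial}, $\xi a_j\partial_i-a_i\partial_j$ is a normal of $x_i=\xi x_j$, and $\partial_i$ is a normal of $x_i=0$ when $a_i+s\ge1$. So for $r=2$ the field $I(a,s)$ and its restrictions are orthogonal with respect to $\sum a_ix_i^2$.

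\subsection{The inductively free cases}
For $L\subseteq P\subseteq[\ell]$, let $\CB(P,L)$ consist of the hyperplanes $x_i=\xi x_j$ with $i,j\in P$ and $x_i=0$ with $i\in L$. The next lemma follows the induction table in \cite[\S3]{AHR}.

\begin{lemma}\label{lem:vertex}
Let $v\notin P$, and suppose that $r=2$ or $|P\setminus L|\le1$. There is a chain from $\CB(P,L)$ to $\CB(P\cup\{v\},L)$ in which the step adding $x_v=\xi x_j$ has restriction $\CB(P,L)$ or $\CB(P,L\cup\{j\})$.
\end{lemma}

\begin{proof}
Let $n=|P|\ge1$ and $\lambda=|L|$, and let $e$ be the last exponent in \eqref{eq:exp}. First add all $x_v=\xi x_j$ with $j\in L$, and $x_v=x_j$ for $j\in P\setminus L$. Each restriction is $\CB(P,L)$, so by the addition theorem an exponent $0$ grows to $f=r\lambda+n-\lambda$. If $\lambda=n$, we are done.

Otherwise $e+1-f=(r-2)(n-1-\lambda)=0$. Each remaining hyperplane has restriction $\CB(P,L\cup\{j\})$, whose last exponent in \eqref{eq:exp} is $e+1=f$. So the addition theorem applies again, and now $e$ grows.
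\end{proof}

\begin{proposition}\label{prop:odd}
\begin{itemize}
\item[(A)] An admissible $\mu(a,m)$ is inductively free if $r=2$ or if it has at most two zeros.
\item[(B)] For $r=2$, every non-negative multiplicity $u(a,s)\pm\CB(P,L)$ is inductively free.
\end{itemize}
\end{proposition}

\begin{proof}
We prove both parts by induction on $\ell$, and may assume $\ell\ge3$.

First let $r=2$ and $u=u(a,s)$. Lemmas \ref{lem:vertex} and \ref{lem:minus} give a chain from $u-\CB([\ell],L)$ to $u-\CB(P,L)$, and in particular one from $u-\CB([\ell],\varnothing)$ to $u$. Lemmas \ref{lem:vertex} and \ref{lem:plus} give a chain from $u$ to $u+\CB(P,\varnothing)$, which we continue to $u+\CB(P,L)$ by adding coordinate hyperplanes. All restrictions are covered by (B) for $\ell-1$. Moreover, $u-\CB([\ell],L)$ is admissible, with parameters $a-\one$, $s$ and $\sigma=\one-\one_L$. So (A) implies (B). We also record:
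\begin{itemize}
\item[($*$)] if $u-\CB([\ell],\varnothing)$ is inductively free, then so is each $u+\CB(P,L)$.
\end{itemize}

We now prove (A) for $\mu=\mu(a,m)$ by induction on $|\mu|$.

\emph{Case 1: $\sigma_i\ge1$ and $m_i\ge2$ for some $i$.} Then $\mu(a,m-\eps_i)$ is admissible and has the same zeros. By \eqref{eq:basis} and Lemma \ref{lem:interval}, the step to $\mu$ has a restriction with basis $I(\hat a,s+a_i+j)$, $1\le j<\ell$. This restriction is admissible with $\sigma=0$, and it has no zeros.

\emph{Case 2: $\sigma_i=0$ and $a_i\ge1$ for some $i$.} Then $\mu(a-\eps_i,m)$ is admissible, with $\sigma_i$ replaced by $r$. By \eqref{eq:rec}, its basis \eqref{eq:basis} can be changed into
\[
x^\sigma I(a,s),\ I(a,s+1),\ \ldots,\ I(a,s+\ell-2),\ I(a-\eps_i,s+1).
\]
All but the last of these lie in $D(\mu)$. Lemma \ref{lem:interval} gives a chain to $\mu$ which raises the hyperplanes $x_i=\xi x_j$. Each restriction has a basis \eqref{eq:basis} with parameters $a'$ and $s$ and with the same $\sigma_l$ for $l\ne i$. It has no new zeros.

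Suppose that neither case applies, for any valid choice of $s$. Each index then satisfies either $\sigma_i=a_i=0$, which forces $s\ge0$, or $m_i\le1$ and $a_i=-s-1$, which forces $s<0$. In the first situation $s=0$, since otherwise Case 1 applies for $s-1$. So in both situations $a=k\one$ and $m=\one_L$ for some $k\ge0$ and $L\subseteq[\ell]$.

If $k=0$, then $\mu$ is $\CA^{|L|}_\ell(r)$, and we are done. Let $k\ge1$ and $u=u(k\one,-k)$, so that $\mu=u+\CB([\ell],L)$. We have $L\ne[\ell]$, since otherwise Case 2 applies with $s=-k$. For $r=2$, the induction hypothesis covers $u-\CB([\ell],\varnothing)=\mu((k-1)\one,0)$, and ($*$) finishes the proof.

Let $r\ge3$ and $P=\{2,\ldots,\ell\}$. We may assume that $L=P$ or $L=\{3,\ldots,\ell\}$. Lemmas \ref{lem:vertex} and \ref{lem:plus} give a chain from $u+\CB(P,L)$ to $\mu$. Its restrictions are admissible, with $s=-k-1$ and all $\sigma_j\in\{r-1,r\}$, and they have at most one zero. If $L=P$, then $u+\CB(P,L)=\mu(a-\eps_1,m)$ is admissible with $s=-k$ and $\sigma=(r-1)\eps_1$, and we are done.

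So let $L=\{3,\ldots,\ell\}$. The same lemmas give a chain from $\nu:=u+\CB(L,L)$ to $u+\CB(P,L)$. Its restrictions are admissible, with $s=-k$, $\sigma=(r-1)\eps_1$ and one zero. It remains to treat $\nu$.

Put $b=a-\eps_1-\eps_2$. The multiplicity $\mu(b,m)$ is admissible with $s=-k$, and it is inductively free by induction. We obtain $\nu$ from it by raising each of the $r$ hyperplanes $H_\xi:x_1=\xi x_2$ once. By Saito's criterion, $D(\nu)$ has the basis
\[
\varphi_i=x_i^{r-1}I(a-\eps_i,-k)\quad(i=1,2),\qquad\chi_j=I(a,j-k)\quad(0\le j\le\ell-3).
\]
The fields $\varphi_1$ and $\varphi_2$ agree on $H_1$. Hence $\varphi=(\varphi_1-\varphi_2)/(x_1-x_2)$ lies in $D(\nu-\delta_{H_1})$. By \eqref{eq:rec},
\[
x_1\varphi_1-x_2\varphi_2=(y_1-y_2)\,I(b,1-k).
\]
So $\varphi$, the $\chi_j$ and $I(b,1-k)$ are independent, and by their degrees they form a basis of $D(\mu(b,m))$. Lemma \ref{lem:interval} gives a chain from $\mu(b,m)$ to $\nu-\delta_{H_1}$, and one more step reaches $\nu$.

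Let $c=(2k-1,k,\ldots,k)$, indexed by $P$. On $H_\xi$ with $\xi\ne1$, the field $\varphi$ restricts to a non-zero multiple of $x_2^{r-2}I(c,-k)$. On $H_1$, both $\varphi_i$ restrict to $x_2^{r-1}I(c,-k)$. The $\chi_j$ restrict to $I(c+\eps_2,j-k)$. By \eqref{eq:rec} and \eqref{eq:basis}, the restrictions of these $r$ steps are admissible with parameters $c$ and $-k$, and with $\sigma=(r-2)\eps_2$ or $(r-1)\eps_2$. They have no zeros. Hence $\nu$ is inductively free.
\end{proof}

\begin{proposition}\label{prop:even}
Let $m_i=r(a_i+s)+1+\sigma_i$, where $a_i\ge0$, $a_i+s\ge0$ and $0\le\sigma_i<r$. Then $\prod x_i^{m_i}\prod_{i<j}(x_i^r-x_j^r)^{a_i+a_j+2}$ defines an inductively free multiarrangement.
\end{proposition}

\begin{proof}
By Saito's criterion, the fields $x_i^{\sigma_i}I(a+\one-\eps_i,s)$, $i\in[\ell]$, form a basis. Raising $\sigma_i$ is therefore a step. Its restriction is the member of the same family with parameters $\hat a$ and $s+a_i+1$. By induction on $\ell$, we may assume $\sigma=0$.

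Let $[\ell]=P\sqcup R$ with $P\ne\varnothing$. Let $\nu_R$ arise from $\mu(a,m)$ by raising once each pair hyperplane with an index in $R$. We show by induction on $\ell$ and $|R|$ that $\nu_R$ is inductively free. The case $|P|=1$ is the assertion, and $R=\varnothing$ is covered by Proposition \ref{prop:odd}.

Put $y_P=\prod_{j\in P}y_j$. By Lemma \ref{lem:I} and Saito's criterion, $D(\nu_R)$ has the basis
\[
y_iI(a+\one-\eps_i,s-1)\ \ (i\in R),\qquad y_PI(a+\one_R,s-1),\qquad I(a+\one_R,s+j)\ \ (0\le j\le|P|-2).
\]
Let $|P|\ge2$ and $v\in P$. Take this basis for $R\cup\{v\}$, and replace its member $y_vI(a+\one-\eps_v,s-1)$ by $I(a+\one_R,s)$. By \eqref{eq:rec}, the result is a basis of $D(\nu_R)$. So Lemma \ref{lem:interval} gives a chain from $\nu_R$ to $\nu_{R\cup\{v\}}$.

Its steps raise the hyperplanes $x_v=\xi x_j$ with $j\in P\setminus\{v\}$. On such a hyperplane the $\ell-1$ retained fields restrict to the displayed basis of $\nu_R$ on $\CM_{\ell-1}$, with $a_j$ replaced by $a_j+a_v+1$.
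\end{proof}

\subsection{Even multiplicities for $G(r,r,3)$}
An even constant multiplicity does admit free deletions, so the argument of Corollary \ref{cor:odd} does not apply. We need a computation in rank two.

\begin{lemma}\label{lem:dihedral}
Let $r\ge3$, $k\ge1$ and $H\in\CB\subseteq\CA=\CA(G(r,r,2))$. The step $2k-\CB-\delta_H\to2k-\CB$ has Euler multiplicity $kr-\max(1,|\CB|-1)$.
\end{lemma}

\begin{proof}
Let $n=|\CB|$. The group is real, so by Lemma \ref{lem:minus} the exponents of $2k-\CB$ are $kr-1$ and $kr-n+1$. The claim is that the Euler multiplicity is the smaller one. By \eqref{eq:res}, it suffices to find an element of $D(2k-\CB)$ of that degree which does not vanish on $H$.

Put $b=(k-1,k-1)$. For $n\ge2$, take $Q(\CA\setminus\CB)\,I(b,1-k)$. For $n=1$ we may assume $H=H_1$, and take the field $\varphi$ from the proof of Proposition \ref{prop:odd}, with $\ell=2$. By \eqref{eq:rec},
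\[
\varphi=\frac{x_1^{r-1}-x_2^{r-1}}{x_1-x_2}\,I(b,1-k)+(x_1x_2)^{r-1}I(b,-k).
\]
By \eqref{eq:beta}, its components at the point $(1,1)$ equal
\[
(r-1)\beta(1-k,2k-2)+\beta(-k,2k-2)=\frac{rk(r-2)}{rk-1}\,\beta(1-k,2k-2)\ne0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:notfree}
Let $r\ge3$ and $k\ge1$. On $\CA(G(r,r,3))$ there is no chain from $0$ to $2k$.
\end{proposition}

\begin{proof}
Suppose there is one, and consider its last member that takes the value $2k-2$. The next step has the form $2k-\CB-\delta_H\to2k-\CB$ with $H\in\CB$. Let $\rho$ be its restriction.

The arrangement is the union of three pencils $\CC_{12},\CC_{13},\CC_{23}$, where $\CC_{ij}$ is defined by $x_i^r-x_j^r$. We may assume $H\in\CC_{12}$. Then $H$ contains $r$ flats of type $G(3,3,2)$, each lying in one member of each pencil, and one flat of type $G(r,r,2)$. Let $z$ be the number of these $r+1$ flats that lie in no other member of $\CB$.

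Put $N=2rk$. Lemma \ref{lem:dihedral} gives $|\rho|=2N-(|\CB|-1)-z$. As $|2k-\CB|=3N-|\CB|$, one exponent of $2k-\CB$ is $N-1+z$. Apply Lemma \ref{lem:minus} to $I(k\one,-k)$, with the normals $\xi\partial_i-\partial_j$. It shows that $F(\CB)$ is free and contains a non-zero form of degree $1-z$.

If $z=1$, this form is constant and kills the normals of all members of $\CB$. Then $\CB$ has rank at most $2$, which forces $z\ge r$, a contradiction. So $z=0$, and there is a non-zero linear map $g:V\to V^*$ with $g(v_K)\in\BBC\alpha_K$ for all $K\in\CB$.

Since $z=0$, the set $\CB$ has at least two members in $\CC_{12}$, and it has $n\ge r\ge3$ members in the other two pencils. We may assume that at least two of these lie in $\CC_{13}$. Then $g$ maps $\langle\partial_1,\partial_j\rangle$ into $\langle x_1,x_j\rangle$ for $j=2,3$. Hence
\[
g(\partial_1)=cx_1,\qquad g(\partial_j)=p_jx_1+q_jx_j\quad(j=2,3).
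\]
Every member $x_1=\xi x_j$ of $\CB$ satisfies $c\xi^2-p_j\xi-q_j=0$. If $c=0$, this forces $g=0$. So $c\ne0$, both pencils contain exactly two members of $\CB$, and $q_2q_3\ne0$. By the same argument $\CC_{23}$ contains at most two members, so $n\in\{3,4\}$.

Now $g$ is invertible, so the arrangement $\CB$ is free by Lemma \ref{lem:minus}(ii). Every flat of rank two lies in at most three members of $\CB$. Of those lying in three, $n-r\le n-3$ are in $H$, and at most $n-2$ are in the other member of $\CB\cap\CC_{12}$. Summing over the flats of rank two, we get
\[
b_2=\sum_Y(|\CB_Y|-1)\ge\binom{n+2}2-(2n-5).
\]
The right side is $9$ for $n=3$ and $12$ for $n=4$. But $\exp\CB=\{1,f,f'\}$ with $f+f'=n+1$. Terao's factorization theorem gives $b_2=f+f'+ff'$, which is at most $8$ and $11$, respectively. This is a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

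\subsection{Proof of Theorem \ref{thm:family}}
Sufficiency is Proposition \ref{prop:odd}(A). Suppose that $r\ge3$ and that $1,2,3$ are zeros. Then $a_1=a_2=a_3$. So the localization at $x_1=x_2=x_3=0$ is $\CA(G(r,r,3))$ with an odd constant multiplicity, and Corollary \ref{cor:odd} applies. \qed

\subsection{Proof of Theorem \ref{thm:inv}}
An invariant multiplicity has one value $n\ge1$ on the pair hyperplanes and, if $p<r$, one positive value on the coordinate hyperplanes. For $p<r$, use Proposition \ref{prop:odd}(A) if $n$ is odd and Proposition \ref{prop:even} if $n$ is even. For $p=r=2$, use Proposition \ref{prop:odd}, noting that the constant $2k$ is $u(k\one,-k)$. For $p=r\ge3$, localize to $G(r,r,3)$ and use Corollary \ref{cor:odd} and Proposition \ref{prop:notfree}. \qed

\subsection{Proof of Theorem \ref{thm:cox}}
We may assume that $W$ is irreducible of rank at least $3$. Types $B$ and $D$ follow from Theorem \ref{thm:inv}. Type $A$ follows by localization, or from \cite{CR}.

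Let $\varnothing=\CB_0\subset\dots\subset\CB_n=\CA$ be a chain. By Proposition \ref{prop:wellgen} and Lemmas \ref{lem:plus} and \ref{lem:minus},
\begin{equation}\label{eq:period}
2k+\CB_0,\ \ldots,\ 2k+\CB_n=2k+2-\CB_n,\ \ldots,\ 2k+2-\CB_0
\end{equation}
is a chain from $2k$ to $2k+2$ that passes through $2k+1$. For $H_3$, a chain $(\CB_t)$ exists by \cite{BC}, and the rank is $3$. This settles $H_3$. For $F_4$ we need to control the restrictions.

\begin{lemma}\label{lem:F4}
Let $W$ be of type $F_4$ and $H\in\CA$. Let $\CC$ lie on a chain from $\varnothing$ to $\CA^H$. Then $kh_H+\CC$ and $(k+1)h_H-\CC$ are inductively free for all $k\ge0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:wellgen} and Lemmas \ref{lem:plus} and \ref{lem:minus}, there is a chain from $kh_H$ to $kh_H+1$ through $kh_H+\CC$. Likewise, there is one from $(k+1)h_H-1$ to $(k+1)h_H$ through $(k+1)h_H-\CC$. Since $\CA^H$ has rank $3$, it suffices to join $\rho_-=kh_H+1$ to $\rho_+=(k+1)h_H-1$ by a chain. Note that $\rho_-\le\rho_+$.

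We have $\exp\CA^H=\{1,5,7\}\subset\{1,5,7,11\}=\exp\CA$, so $\CA'=\CA\setminus\{H\}$ is free. Hence
\[
2k+\CA'\ \to\ 2k+1\ \to\ 2k+2-\CA'
\]
are two steps in direction $H$, with restrictions $\rho_-$ and $\rho_+$. Choose a homogeneous basis $\theta_1,\ldots,\theta_4$ of $D(2k+1)$ such that $\theta_1,\theta_2,\theta_3$ restrict to a basis of $D(\rho_+)$. By \eqref{eq:res}, the four fields $\theta_i|_H$ generate $D(\rho_-)$, so three of them form a basis of it. At least two of these three lie in $D(\rho_+)$. Now apply Lemma \ref{lem:interval}.
\end{proof}

We build the chain $(\CB_t)$ for $F_4$ as follows. For $q=1,\ldots,4$, add $x_q=0$ and then the hyperplanes $x_q=\pm x_j$ with $j<q$. The restrictions are of type $B_{q-1}$, and we arrive at $\CA(B_4)$. Then add the eight hyperplanes $x_1\pm x_2\pm x_3\pm x_4=0$. Each of them meets $\CA(B_4)$ in $13$ subspaces, so its restriction is all of $\CA^H$. Since $\{1,5,7\}\subset\exp\CA(B_4)$, these additions are steps as well.

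Each restriction that occurs lies on a chain from $\varnothing$ to $\CA^H$. Indeed, for $H\in\CA(B_4)$, the same recipe gives a chain through type $B_{q-1}$ up to $\CA(B_4)^H=\CA(B_3)$. In suitable coordinates the four missing hyperplanes are $x_1\pm x_2\pm cx_3=0$, with $c=1$ or $c=2$. Each of them meets $\CA(B_3)$ in six subspaces, and these include its intersections with the other three. So they can be added in turn, with restricted exponents $\{1,5\}$. The last eight $H$ are conjugate to $x_4=0$, so their $\CA^H$ have a chain too.

The restrictions in \eqref{eq:period} are $kh_H+\CB_t^H$ and $(k+1)h_H-\CB_t^H$, where $\CB_t\setminus\CB_{t-1}=\{H\}$. They are inductively free by Lemma \ref{lem:F4}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Part (i) follows from Proposition \ref{prop:wellgen}, Lemma \ref{lem:plus}(i) and the freeness of $\CA^X$.

In part (ii) we may assume $\ell=\dim X\ge3$. For $G_{24}$ and $G_{27}$ use Corollary \ref{cor:odd}. For $G_{23}=H_3$ and $G_{28}=F_4$ use Theorem \ref{thm:cox} and Lemma \ref{lem:F4}.

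Let $W=G(r,p,n)$ with $r\ge2$. On $X$, some $n_0\ge0$ coordinates vanish. The others fall into $\ell$ blocks of sizes $n_1,\ldots,n_\ell$, and coordinates in the same block agree up to roots of unity. So $\CA^X\subseteq\CM_\ell$ contains all pair hyperplanes. It contains $x_i=0$ unless $p=r$, $n_0=0$ and $n_i=1$.

Put $d=r/p$ if $p<r$, and $d=0$ if $p=r$. The Coxeter numbers of the symmetric and monomial groups give
\[
h_X(x_i=\xi x_j)=n_i+n_j,\qquad h_X(x_i=0)=r(n_0+n_i-1)+d.
\]
Thus $kh_X+1=\mu(a,m)$ with $a_i=kn_i$. If no coordinate hyperplane is missing from $\CA^X$, then $m_i-ra_i$ is independent of $i$. Otherwise $m_i-ra_i\in\{-rk,1-rk\}$ for all $i$, and we take $s=-k-1$. In both cases $\mu(a,m)$ is admissible, and its zeros are the missing coordinate hyperplanes. By Theorem \ref{thm:family}, its inductive freeness does not depend on $k$. For $k=0$ it is decided by Theorem \ref{thm:old}.

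Finally, for a symmetric group, $(\CA^X,kh_X+1)$ is defined by $\prod_{i<j}(x_i-x_j)^{kn_i+kn_j+1}$. This is the localization at $x_1=\dots=x_\ell$ of $\mu(a,2a+\one)$, with $r=2$ and $a_i=kn_i$. So it is inductively free. \qed

\begin{remark}\label{rem:open}
The groups $G_{29}$, $G_{33}$ and $G_{34}$ have a parabolic subgroup $G(4,4,3)$ or $G(3,3,3)$. So no positive constant multiplicity on their arrangements is inductively free, and Theorem \ref{thm:main}(ii) holds for them when $X=V$. For $H_4$, $E_6$, $E_7$ and $E_8$, the chain \eqref{eq:period} exists by \cite{BC}. We have not been able to show that its restrictions are inductively free.
\end{remark}

\end{document}
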